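\documentclass{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bL}{\boldsymbol\Lambda}\newcommand{\bSig}{\boldsymbol\Sigma}
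\newcommand{\bb}{\mathbf b}\newcommand{\br}{\mathbf r}\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Singular Values Govern the Convergence of GMRES\\ for Positive Definite Systems, with or without Deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
GMRES is analyzed for linear systems whose coefficient matrix has a positive definite Hermitian part, with a Hermitian positive definite preconditioner that also serves as the weight. We bound the iteration count by an explicit function of the distribution of the singular values of the preconditioned matrix. The constants are absolute, so the bound depends neither on the dimension nor on the eigenvectors. Up to a constant factor, GMRES never needs more iterations than conjugate gradients on the normal equations need for singular values that have been perturbed by a bounded factor. This is sharp for every distribution. Conversely, every matrix satisfies a lower bound of the same form after a spectrally equivalent change of preconditioner. As an application, GMRES without deflation attains the rate proved by Spillane and Szyld for their deflation space, after a delay proportional to the dimension of that space. The analysis also identifies a deflation space whose removal saves more than such a delay in the bound.
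\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the number of iterations that GMRES \cite{SS86} needs to solve
\begin{equation}\label{eq:sys}
\bA\bx=\bb,\qquad \bA=\bM+\bN\in\mathbb C^{n\times n},
\end{equation}
where the Hermitian part $\bM$ is Hermitian positive definite (hpd) and $\bN$ is skew-Hermitian. Such a matrix $\bA$ is called positive definite (pd). The preconditioner $\bH$ is hpd, and residuals are minimized in the $\bH$-norm. This is the setting of Spillane \cite{Sp23} and of Spillane and Szyld \cite{SpSz23,SpSz25}.

If $\bN=\mathbf 0$, the distribution of the eigenvalues of $\bH\bA$ accounts for the effect of outliers and clusters, and for superlinear convergence \cite{AL86,BK01,SCH25}. For general matrices the eigenvalues do not determine the behavior of GMRES \cite{GPS96}. Neither do the singular values, which govern conjugate gradients on the normal equations (CGN) \cite{NRT92}. The bounds available for non-normal pd matrices are mainly of three kinds.
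\begin{itemize}
\item Bounds based on the field of values \cite{EES83,BGT05,CP17}, possibly with a disk around the origin removed \cite{CG19,ChG25}. They do not distinguish one outlier from a continuum.
\item Bounds based on eigenvalues, which involve the conditioning of the eigenvectors or of spectral projectors \cite{CIKM96,Em22}. The worst case for normal matrices with a given condition number and angular gap was found recently in \cite{CEMMU26}.
\item Bounds for compact perturbations \cite{Mo97,Bl21}. In \cite{Bl21} each outlier is charged a factor that grows with its size, and this factor must be recovered at the linear rate.
\end{itemize}
Spillane and Szyld \cite{SpSz23} remove the outliers explicitly. They deflate the $m$ eigenvectors of $\bN\bz=\mu\bM\bz$ with $|\mu|>\tau$, and prove that the residual is then reduced by a factor $\eps$ within about $2\kappa(\bH\bM)(1+\tau^2)\log(1/\eps)$ iterations. Here $\kappa(\bH\bM)$ is the ratio of the extreme eigenvalues of $\bH\bM$.

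Our objective is a theory that uses a whole spectral distribution, as in the Hermitian case, and that holds for all pd matrices. We show that the right distribution is that of the singular values of $\bH^{1/2}\bA\bH^{1/2}$. Let $\nu(t)$ be the number of singular values within a fixed factor of $e^t$, and solve
\[
h''=\min\{\beta^2h,\ \nu\},\qquad h=\log(1/\eps)\ \text{ near }-\infty .
\]
Denote by $\cK_\beta$ the final slope of $h$. In Section~\ref{sec:upper} we prove that GMRES needs at most $C\cK_\beta$ iterations, where $C$ is absolute and $\beta\in[\frac12,1)$ depends only on the spectral radius $\rho(\bM^{-1}\bN)$. One may always replace $\beta$ by $1$. In Section~\ref{sec:lower} we show that $\cK_1$ is sharp for every distribution, which gives the comparison with CGN. We also show that $\cK_{1/2}$, capped at $1/\eps$, is up to a constant a lower bound for \emph{every} pd matrix once $\bH$ is replaced by a suitable equivalent preconditioner. Section~\ref{sec:defl} draws the consequences for deflation. For instance, GMRES with no deflation at all needs at most
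\[
C\Big(m+\kappa(\bH\bM)\sqrt{1+\tau^2}\,\log(1/\eps)\Big)
\]
iterations, simultaneously for all thresholds $\tau$.

In summary, for pd matrices the effect of non-normality on GMRES is limited to a blurring of the singular values by a bounded factor. To our knowledge, no bound of this type was known beyond those that use only the extreme singular values. The results concern full GMRES in exact arithmetic. The constants are large and we have not tried to optimize them.

\section{Preliminaries}

The letters $C$ and $c$ denote positive absolute constants that may change from line to line. A subscript indicates dependence on a parameter. We write $z-\bB$ for $z\bI-\bB$, and $\re\bB=(\bB+\bB^*)/2$. Eigenvalues are listed with algebraic multiplicity. Throughout, $0<\eps\le 1/e$ and $L=\log(1/\eps)$.

Let $\bB=\bH^{1/2}\bA\bH^{1/2}$, and let $\sigma_1,\dots,\sigma_n$ be its singular values. The residuals of GMRES, right preconditioned and weighted by $\bH$, satisfy
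\[
\|\br_k\|_\bH=\min\big\{\|p(\bB)\bH^{1/2}\br_0\|\ ;\ \deg p\le k,\ p(0)=1\big\}.
\]
We denote by $k(\bA,\bH,\eps)$ the least $k$ such that $\|\br_k\|_\bH\le\eps\|\br_0\|_\bH$ for all $\br_0$. The matrix $\bB$ is pd. Its field of values lies in the sector $|\arg z|\le\alpha$, and we associate with this angle an exponent $\beta$:
\begin{equation}\label{eq:beta}
\alpha=\arctan\rho(\bM^{-1}\bN),\qquad \beta=\frac{\pi}{2\pi-2\alpha}\cdot
\end{equation}

\begin{definition}\label{def:K}
For $w>0$, let $\nu_w(t)=\#\{j\,;\ |\log\sigma_j-t|\le w\}$. Given $\beta\in[\frac12,1]$, $L>0$ and a bounded function $\nu\ge0$ with compact support, let $h$ be the $C^1$ solution of
\begin{equation}\label{eq:ode}
h''=\min\{\beta^2h,\nu\}\quad\text{a.e.},\qquad h=L\ \text{ to the left of the support of }\nu .
\end{equation}
We set $\cK_\beta(\nu,L)=h'(+\infty)=\int h''$.
\end{definition}

One can think of $h'(t)$ as the degree that a residual polynomial has spent on the scales below $e^t$, and of $h(t)$ as the logarithm of the reduction it still has to achieve at that scale. At each scale it either annihilates the eigenvalues one by one, at cost $\nu$, or treats them as a continuum, at cost $\beta^2h$.

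\begin{lemma}\label{lem:ode}
The following properties hold.
\begin{enumerate}
\item The function $h$ is convex and nondecreasing, and $h(t)\le e^{|t-s|}h(s)$. If $h''=\beta^2h$ on $[a,b]$, then $h(b)\ge\frac12e^{\beta(b-a)}h(a)$.
\item If $v\ge L$ is nondecreasing, $v'$ is locally absolutely continuous and $v''\ge\min\{\beta^2v,\nu\}$, then $v'(+\infty)\ge\cK_\beta(\nu,L)$. Moreover, $\cK_\beta(\nu,L)$ is nondecreasing in $\beta$, $\nu$ and $L$, and $\cK_\beta(\theta\nu,\theta L)=\theta\,\cK_\beta(\nu,L)$ for $\theta>0$.
\item If $w\ge1$ and $L\ge1$, then $\cK_1(\nu_w,L)\le500\,\cK_{1/2}(\nu_w,L)^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $(h'-\beta h)'\le-\beta(h'-\beta h)$, we have $0\le h'\le\beta h$. In the last case, $h(b)\ge h(a)\cosh\beta(b-a)$.

2. Let $t_0$ be the left end of the support of $\nu$. Then $(h-v)_+(t)\le\int_{t_0}^t(t-s)(h-v)_+(s)\,ds$. So $h\le v$, and hence $h''\le v''$. Monotonicity follows, and homogeneity is clear from \eqref{eq:ode}.

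3. Let $h$ and $\tilde h$ be the solutions for $\beta=\frac12$ and $\beta=1$, and let $S=\{h/4<\nu\}$. Let $G$ solve $G''=\frac14 1_SG$, with $G=1$ to the right of the support of $\nu$. It is convex and nonincreasing. Integrating $(h'G-hG')'=1_{S^c}\nu G$ gives
\[
\cK_{1/2}=L|G'(t_0)|+\int_{S^c}\nu G,\qquad |G'(t_0)|=\frac14\int_SG .
\]
As $\nu\ge1$ on $[t_0,t_0+1]$, it follows that $G(t_0)\le G(t_0+1)+|G'(t_0)|\le5\cK_{1/2}$. Next, $(G^4)''\ge1_SG^4$, so that $(\tilde h'G^4-\tilde h(G^4)')'\le1_{S^c}\nu G^4$. Integrating gives $\cK_1\le4G(t_0)^3\cK_{1/2}$.
\end{proof}

\subsection{Singular values and the resolvent}

For $r>0$, set
\[
\bR_r=r(r+\bB)^{-1},\qquad \bX_r=\bR_r(\bI-\bR_r)=r\bB(r+\bB)^{-2}.
\]
Since $\bB$ is pd,
\begin{equation}\label{eq:accr}
r^2\|\bx\|^2+\|\bB\bx\|^2\le\|(r+\bB)\bx\|^2\le2\big(r^2\|\bx\|^2+\|\bB\bx\|^2\big).
\end{equation}
In particular, $\bR_r$ and $\bI-\bR_r$ are contractions. The next lemma shows that the rational function $\bX_r$ of $\bB$ detects the singular values close to $r$.

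\begin{lemma}\label{lem:X}
We have $\|\bX_r\|\le\frac12$. At most $\nu_3(\log r)$ singular values of $\bX_r$ exceed $\frac1{16}$, and at least $\nu_1(\log r)$ of them exceed $\frac17$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. With the singular value decomposition $\bB=\bU\bSig\bV^*$,
\[
\bX_1=\big[(\bI+\bB)^{-1}\bU(\bI+\bSig^2)^{1/2}\big]\ \bSig(\bI+\bSig^2)^{-1}\ \big[(\bI+\bSig^2)^{1/2}\bV^*(\bI+\bB)^{-1}\big].
\]
By \eqref{eq:accr} for $\bB^*$ and for $\bB$, the two matrices in brackets have their singular values in $[2^{-1/2},1]$. So the ordered singular values of $\bX_1$ lie between $\frac12$ and $1$ times the ordered numbers $1/(2\cosh\log\sigma_j)$.
\end{proof}

It follows that the singular values control both the eigenvalues and the resolvent, one scale at a time. The proof uses a perturbation determinant, in the manner of \cite{Ne03}.

\begin{lemma}\label{lem:res}
Let $z\ne0$ with $\re z\ge0$, and let $m=\nu_3(\log|z|)$. Let $\Lambda(z)$ be the list of the eigenvalues $\lambda$ of $\bB$ with $\big|\log|\lambda/z|\big|\le1$. Then $\Lambda(z)$ has at most $4m$ members. If $z$ is not an eigenvalue,
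\[
|z|\,\|(z-\bB)^{-1}\|\prod_{\lambda\in\Lambda(z)}|1-z/\lambda|\le C^{m+1}.
\]
\end{lemma}

\begin{proof}
By scaling, let $|z|=1$. Write $\bR=\bR_1$ and $\varphi(\lambda)=\lambda/(1+\lambda)^2$, so that $\bX_1=\varphi(\bB)$. Let $\Lambda'$ list the $J$ eigenvalues of $\bB$ with $|\varphi(\lambda)|>\frac18$. It contains $\Lambda(z)$, and its members satisfy $\frac18<|\lambda|<8$ because $\re\lambda>0$. If $J>m$, Weyl's product inequality and Lemma~\ref{lem:X} give $8^{-J}\le16^{-(J-m)}$. Hence $J\le4m$.

Take a Schur form of $\bB$ with $\Lambda'$ first, and let $\bR'$ and $\bR''$ be the two diagonal blocks of $\bR$. The matrix $\bX''=\bR''(\bI-\bR'')$ is a diagonal block of $\bX_1$. Thus $\bX''=\bE+\bU\bV^*$, where $\|\bE\|\le\frac1{16}$, and $\bU$, $\bV$ are contractions with $m$ columns. The eigenvalues of $\bX''$ have modulus at most $\frac18$.

For $|\omega|>\frac18$, the $m\times m$ matrix $\bD(\omega)=\bI-\bV^*(\omega-\bE)^{-1}\bU$ has norm at most $17$. Its determinant equals $\det(\omega-\bX'')/\det(\omega-\bE)$, which has no zero there and equals $1$ at infinity. Harnack's inequality for the nonnegative harmonic function $m\log17-\log|\det\bD|$ gives $|\det\bD(\omega)|\ge17^{-2m}$ for $|\omega|\ge\frac14$. Hence $\|\bD(\omega)^{-1}\|\le17^{3m}$, and the Woodbury formula gives
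\[
\|(\omega-\bX'')^{-1}\|\le C^{m+1}\qquad\text{for }|\omega|\ge\tfrac14 .
\]

Now let $y=1/(1+z)$ and $\omega=y(1-y)=\varphi(z)$, so that $|y|\le1$ and $|\omega|\ge\frac14$. From $(y-\bR'')^{-1}=(1-y-\bR'')(\omega-\bX'')^{-1}$ we get $\|(y-\bR'')^{-1}\|\le C^{m+1}$. For the other block, $|y-1/(1+\lambda)|\ge|1-z/\lambda|/18$ on $\Lambda'$, so
\[
\|(y-\bR')^{-1}\|\le\frac{2^J}{|\det(y-\bR')|}\le\frac{36^J}{\prod_{\Lambda'}|1-z/\lambda|}\cdot
\]
Finally, $(z-\bB)^{-1}=y\bR(\bR-y)^{-1}$, and the block triangular form gives
\[
\|(y-\bR)^{-1}\|\le\big(1+\|(y-\bR')^{-1}\|\big)\big(1+\|(y-\bR'')^{-1}\|\big).
\]
The result follows, since $|1-z/\lambda|\le9$ on $\Lambda'$ and $|1-z/\lambda|\ge1-1/e$ on $\Lambda'\setminus\Lambda(z)$.
\end{proof}

\section{General convergence of GMRES for $\bA$ positive definite}\label{sec:upper}

The following is our main result.

\begin{theorem}\label{th:upper}
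There are absolute constants $w_0\ge1$ and $C$ with the following property. Let $\bA$ be pd, let $\bH$ be hpd, and let $\beta$ be given by \eqref{eq:beta}. Then there is a polynomial $p$ with $p(0)=1$, $\|p(\bB)\|\le\eps$ and $\deg p\le C\cK_\beta(\nu_{w_0},L)$. In particular,
\[
k(\bA,\bH,\eps)\le C\,\cK_\beta(\nu_{w_0},L)\le C\,\cK_1(\nu_{w_0},L).
\]
\end{theorem}

Since $\cK_\beta$ is continuous in $\beta$, we may enlarge $\alpha$ slightly. We thus assume in this section that the field of values of $\bB$ lies in the open sector $\cS=\{z\ne0\,;\ |\arg z|<\alpha\}$, with $0<\alpha\le\pi/2$. We write $\cS(r)=\{z\in\overline{\cS}\,;\ |z|\le r\}$.

\subsection{Two auxiliary results}

The polynomial $p$ is a product of factors, each of which is bounded by $1$ on all smaller scales. The exponent $\beta$ in the first item is classical; compare \cite{BGT05,CEMMU26}.

\begin{lemma}\label{lem:poly}
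\begin{enumerate}
\item There is an absolute constant $C_0$ with the following property. For $0<a\le b$ there is a polynomial $f$ with $f(0)=1$ and $\deg f\le C_0(b/a)^\beta$, such that $|f|\le1$ on $\cS(b)$, and $|f(z)|\le a/(e|z|)$ for $z\in\cS(b)$ with $|z|\ge a$.
\item For $\lambda\ne0$ there is a polynomial $g_\lambda$ with $g_\lambda(0)=g_\lambda(\lambda)+1=1$ and $\deg g_\lambda\le C$, such that $|g_\lambda(z)|\le\min\{1,C|1-z/\lambda|\}$ on $\cS(e^2|\lambda|)$.
\item If a polynomial satisfies $|f|\le1$ on $[0,e^s]$, then $\log|f(z)|\le(2+t-s)\deg f$ for $|z|=e^t\ge e^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 3 is the Bernstein--Walsh inequality for a segment, because the Green function of $\mathbb C\setminus[0,1]$ is at most $\log(4|z|+2)$.

For item 2, let $s=z/(2e^2|\lambda|)$, so that $0\le\re s\le|s|\le\frac12$. Expanding the square gives $|1-s+s^2|^2\le1-\frac34|s|^2$. Also, $|1-z^2/\lambda^2|\le1+4e^4|s|^2$. So we can take $g_\lambda(z)=(1-z^2/\lambda^2)(1-s+s^2)^{600}$.

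For item 1, let $b=1$, and let $\gamma$ be the Green function of $\mathbb C\setminus\cS(1)$ with pole at infinity, extended by zero. We first check that
\begin{equation}\label{eq:green}
\gamma(z)\le C|z|^\beta\quad(|z|\le1),\qquad\qquad\gamma(-\delta)\ge c\,\delta^\beta\quad(0<\delta\le\tfrac12).
\end{equation}
The map $\zeta=(-z)^\beta$ sends $\mathbb C\setminus\overline\cS$ onto the right half-plane. On $|z|\le1$ we have $\gamma\le\log6$. So $\gamma$ is at most $\log6$ times the harmonic measure of the circular arc in the half-disk $|\zeta|<1$, and this measure is at most $C|\zeta|$. For the lower bound, the function $\log|(1+\zeta)/(1-\zeta)|$ vanishes on $\partial\cS$ and at infinity, and it is at most $C$ on the circle $|z+1|=\frac12$. On that circle $\gamma\ge c$, by comparison with the case $\alpha=\pi/2$. The maximum principle gives \eqref{eq:green}.

The Faber polynomial $F_k$ of a convex compact set satisfies $|F_k|\le2$ on the set and $|F_k|\ge e^{k\gamma}-1$ outside of it \cite{KP67}. Let $0<\delta\le\frac12$, let $\Theta$ be large, and take $k=\lceil\Theta\delta^{-\beta}\rceil$. Then $q=F_k/F_k(-\delta)$ satisfies $|q|\le Ce^{-c\Theta}$ on $\cS(1)$. By \eqref{eq:green} and the Bernstein--Walsh inequality, the same holds on the disk $|z|\le\delta/\Theta^2$. The Schwarz lemma then gives
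\[
|q(z)-q(0)|\le C\Theta^2e^{-c\Theta}\min\{1,|z|/\delta\}\qquad\text{on }\cS(1).
\]
We fix an absolute $\Theta$ for which $\tilde q=(q-q(0))/(1-q(0))$ satisfies $|\tilde q|\le\frac1{16}\min\{1,|z|/\delta\}$ on $\cS(1)$. As $\tilde q(-\delta)=1$, the function $f_\delta(z)=(\delta+z\tilde q(z))/(\delta+z)$ is a polynomial of degree at most $k$, with $f_\delta(0)=1$. For $z\in\cS(1)$ and $x=|z|/\delta$,
\[
|f_\delta(z)|\le\frac{1+\frac1{16}\min\{x,x^2\}}{\sqrt{1+x^2}}\cdot
\]
This is at most $1$, and it is at most $\frac18<e^{-2}$ when $x\ge16$. Let $f$ be the product of the $f_\delta$ over $\delta=ae^j/16$, $0\le j\le\log(1/a)$. Their degrees are bounded by a geometric series with sum $C_0a^{-\beta}$. When $a\le|z|\le1$, at least $\frac12(1+\log(|z|/a))$ of the factors are smaller than $e^{-2}$.
\end{proof}

The second result bounds $p(\bB)$ using the resolvent only at the ends of a few annuli.

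\begin{lemma}\label{lem:cut}
Let $[a_i,b_i]$ be finitely many disjoint intervals of length greater than $2$. Let $p$ be a polynomial such that every pole of $\Phi(z)=p(z)(z-\bB)^{-1}$ satisfies $\log|z|\in\bigcup_i(a_i+1,b_i-1)$. Then
\[
\|p(\bB)\|\le C\sum_i\Big(\sup_{\log|z|\in[a_i,b_i]}|p(z)|+\sup_{\log|z|\in[a_i,a_i+1]\cup[b_i-1,b_i]}\|z\Phi(z)\|\Big),
\]
where the suprema are over $z\in\overline\cS$.
\end{lemma}

\begin{proof}
Let $\chi_i$ be a smooth function of $\log|z|$ with values in $[0,1]$, supported in $[a_i,b_i]$ and equal to $1$ on $[a_i+1,b_i-1]$, with $|\bar\partial\chi_i|\le C/|z|$. For $z\in\cS$, the Cauchy--Pompeiu formula gives
\[
\Psi_i(z):=\frac1{2\pi \mathrm i}\int_{\partial\cS}\frac{\chi_i(\zeta)p(\zeta)}{\zeta-z}\,d\zeta=\chi_i(z)p(z)+\frac1\pi\iint_\cS\frac{p(\zeta)\,\bar\partial\chi_i(\zeta)}{\zeta-z}\,dA(\zeta).
\]
So $\Psi_i$ is holomorphic in $\cS$, and it is bounded there by $C$ times the first supremum. The field of values is a $(1+\sqrt2)$-spectral set \cite{CP17}, so $\|\Psi_i(\bB)\|$ satisfies a bound of the same form. On the other hand, by Stokes' formula,
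\[
\Psi_i(\bB)=\frac1{2\pi \mathrm i}\int_{\partial\cS}\chi_i\Phi\,d\zeta=\sum_{\log|z|\in[a_i,b_i]}\operatorname{Res}_z\Phi+\frac1\pi\iint_\cS\Phi\,\bar\partial\chi_i\,dA .
\]
The last integral is bounded by $C$ times the second supremum. The sum of all the residues of $\Phi$ is $p(\bB)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}

Fix an absolute constant $u\ge3$ such that $80\,C_0e^{-(u-1)/2}\le\frac18$, and let $w_0=u+6$. Let $h$ solve \eqref{eq:ode} with $\nu=\nu_{w_0}$. In this proof, constants may depend on $u$, but not on the parameter $\Gamma\ge1$ introduced below.

\paragraph{Dense and sparse scales.}
Let $D=\{t\,;\ \nu_3(t)>e^{w_0}h(t)\}$. Write the components of $D+(-u-3,u+3)$, from left to right, as $(a_i-u,b_i+u)$, $i=1,2,\dots$. There are finitely many, possibly none, and
\[
D\subset\bigcup_i[a_i+3,b_i-3],\qquad b_i-a_i\ge6,\qquad a_{i+1}-b_i\ge2u .
\]
If $t\in D$ and $|s-t|<u+3$, then $\nu_{w_0}(s)\ge\nu_3(t)>e^{w_0}h(t)\ge h(s)$. Therefore
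\begin{equation}\label{eq:dense}
h''=\beta^2h\qquad\text{on }(a_i-u,b_i+u).
\end{equation}
If $t\notin D$ and $|s-t|\le1$, then $\nu_3(t)\le\nu_{w_0}(s)$ and $\nu_3(t)\le e^{w_0+1}h(s)$, so that $\nu_3(t)\le Ch''(s)$. Let $\mathcal E$ list the eigenvalues of $\bB$ with $\log|\lambda|\notin\bigcup_i(a_i+2,b_i-2)$. For these, $\log|\lambda|\notin D$. By Lemma~\ref{lem:res}, for every integer $l$,
\begin{equation}\label{eq:sparse}
\#\{\lambda\in\mathcal E\,;\ l\le\log|\lambda|<l+1\}\le C\int_l^{l+1}h'' .
\end{equation}

\paragraph{The polynomial and its degree.}
Let $f_i$ and $\tilde f_i$ be given by Lemma~\ref{lem:poly} for the pairs $(e^{a_i},e^{b_i})$ and $(e^{b_i-1},e^{b_i})$. Set
\[
p=\prod_{\lambda\in\mathcal E}g_\lambda\ \prod_ip_i,\qquad p_i=f_i^{\lceil\Gamma h(a_i)\rceil}\,\tilde f_i^{\lceil\Gamma h(b_i)\rceil}.
\]
Let $T_i=[b_i+u-1,b_i+u]$. By \eqref{eq:dense} and Lemma~\ref{lem:ode},
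\[
e^{\beta(b_i-a_i)}h(a_i)\le2h(b_i),\qquad\int_{T_i}h''\ge\tfrac18e^{(u-1)/2}h(b_i).
\]
With our choice of $u$, this gives
\begin{equation}\label{eq:deg}
\deg p_i\le10\,C_0\Gamma h(b_i)\le\frac\Gamma8\int_{T_i}h'' .
\end{equation}
The $T_i$ are disjoint. Together with \eqref{eq:sparse}, we obtain $\deg p\le(C+\Gamma)\cK_\beta(\nu_{w_0},L)$.

\paragraph{The size of $p$ on the $i$-th annulus.}
Let $z\in\overline\cS$ with $t=\log|z|\in[a_i,b_i]$, and put $\theta=1+t-a_i$. The factors $p_j$ with $j>i$, and the factors $g_\lambda$ with $\log|\lambda|\ge b_i-2$, have modulus at most $1$ at $z$. There remain three groups of factors. We use repeatedly that $h(a)=L+\int_{-\infty}^a(a-s)h''(s)\,ds$.

For $j<i$, Lemma~\ref{lem:poly} gives $\log|p_j(z)|\le\theta\,(2+a_i-b_j)\deg p_j$. For $s\in T_j$ we have $2+a_i-b_j\le4(a_i-s)$. By \eqref{eq:deg}, these factors contribute to $\log|p(z)|$ at most
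\[
\frac{\Gamma\theta}2\sum_{j<i}\int_{T_j}(a_i-s)h''(s)\,ds\le\frac{\Gamma\theta}2\,h(a_i).
\]
For $\log|\lambda|\le a_i+2$, Lemma~\ref{lem:poly} gives $\log|g_\lambda(z)|\le C(t-\log|\lambda|)_+\le C\theta\,(a_i+3-\log|\lambda|)$. By \eqref{eq:sparse}, these factors contribute at most $C\theta h(a_i+4)\le C\theta h(a_i)$. Lastly, $|f_i(z)|\le e^{-\theta}$, so that $\log|p_i(z)|\le-\Gamma\theta h(a_i)$.

For $\Gamma$ larger than an absolute constant, we conclude that
\begin{equation}\label{eq:small}
|p(z)|\le e^{-\Gamma h(a_i)/4}.
\end{equation}
If $t\ge b_i-1$, then $\tilde f_i$ provides the additional factor $e^{-\Gamma h(b_i)}$. Both statements remain true if any of the factors $g_\lambda$ are left out of $p$.

\paragraph{The ends of the annulus.}
Now let $t\in[a_i,a_i+1]\cup[b_i-1,b_i]$. Then $t\notin D$ and $\Lambda(z)\subset\mathcal E$. For $\lambda\in\Lambda(z)$ use $|g_\lambda(z)|\le C|1-z/\lambda|$, and estimate the other factors as above. By Lemma~\ref{lem:res}, $\|zp(z)(z-\bB)^{-1}\|$ is at most $C^{\nu_3(t)+1}$ times the bound just obtained. At the left end $\nu_3(t)\le Ch(a_i)$, and at the right end $\nu_3(t)\le Ch(b_i)$. So, for $\Gamma$ large enough,
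\[
\|zp(z)(z-\bB)^{-1}\|\le e^{-\Gamma h(a_i)/8}.
\]
Since $p$ vanishes on $\mathcal E$ with multiplicity, Lemma~\ref{lem:cut} applies. By \eqref{eq:dense}, $h(a_{i+1})\ge h(b_i)\ge2h(a_i)$, and so $h(a_i)\ge iL$. Thus
\[
\|p(\bB)\|\le C\sum_{i\ge1}e^{-\Gamma iL/8}\le e^{-L}
\]
for an absolute choice of $\Gamma$. \qed

\section{Sharpness of the bound}\label{sec:lower}

\subsection{Comparison with conjugate gradients on the normal equations}

We begin with a lower bound for a real approximation problem. The function $v$ in its proof is a weighted angular mean of $L+\log|Q|$, as in Carleman's method \cite{Ca33}.

\begin{lemma}\label{lem:cheb}
Let $y_1,\dots,y_n>0$, $w>0$, $L\ge1$, and $\nu(t)=\#\{j\,;\ |\log y_j-t|\le w\}$. There are points $x_j>0$ with $|\log(x_j/y_j)|\le w$ such that every polynomial $q$ with $q(0)=1$ and $\max_j|q(x_j)|\le e^{-L}$ has degree at least $c_w\cK_{1/2}(\nu,L)$.
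\end{lemma}

\begin{proof}
Call $[e^{-w}y_j,e^wy_j]$ the $j$-th window. Let $E_k(x)$ be the minimum of $\max_j|q(x_j)|$ over $\deg q\le k$, $q(0)=1$. It is upper semicontinuous in $x$, so it attains a maximum $E_k^*$ as the $x_j$ range over their windows. Let $k\ge1$ be the least integer with $E_k^*\le e^{-L}$. A maximizer of $E_{k-1}$ has the required property, provided that $k\ge c_w\cK_{1/2}$. This is clear if $k=n$, because $\cK_{1/2}\le\int\nu=2wn$.

Let $k<n$, so that $E=E_k^*>0$. Take a maximizer $x$ of $E_k$ and its optimal polynomial $Q$. By the alternation theorem, $Q$ takes the values $\pm E$ alternately at $k+1$ of the points, whose indices we call active. Moreover, $Q$ is the only admissible polynomial bounded by $E$ at these points. It has $k$ positive zeros $\xi$, one between any two consecutive active points. If $j$ is not active, then $|Q|\le E$ on the whole $j$-th window. Otherwise, moving $x_j$ to a point where $|Q|>E$ would increase $E_k$.

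Define
\[
\psi(t)=t_++\sum_{l\ge1}\frac{e^{-l|t|}}{l(4l^2-1)},\qquad v(t)=L+\sum_\xi\psi(t-\log\xi).
\]
Since $\sum_l(4l^2-1)^{-1}=\frac12$, the function $\psi$ is $C^1$. For $t\ne0$,
\[
\psi''(t)=\sum_{l\ge1}\frac{l\,e^{-l|t|}}{4l^2-1}>0,\qquad\psi(t)-4\psi''(t)=\log|1-e^t| .
\]
Thus $v\ge L$ is convex and increasing, $v'(+\infty)=k$, and $v-4v''=L+\log|Q(e^t)|$. In particular,
\begin{equation}\label{eq:carl}
v''(t)\ge v(t)/4\ge1/4\qquad\text{whenever }|Q(e^t)|\le E .
\end{equation}

Let $\nu(t)\ge1$. If $e^t$ lies in the window of an inactive index, then \eqref{eq:carl} applies. If not, there are $\nu(t)$ active points $x_j$ with $|\log x_j-t|\le2w$. Between them lie at least $\nu(t)-1$ zeros, so $v''(t)\ge\psi''(2w)(\nu(t)-1)$. In addition, $\psi''(s)\ge e^{-|s|}/3$ and $\min\{1,\psi''(s)\}\le Ce^{-|s|}$. Summing over the zeros, we get
\[
v''(t)\ge c_w\min\{1,v''(\log x_j)\}\ge c_w/4,
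\]
by \eqref{eq:carl} at the active point $x_j$. In all cases $v''\ge\min\{v/4,c_w\nu\}$, with some $c_w\le1$. Lemma~\ref{lem:ode} gives $k\ge\cK_{1/2}(c_w\nu,L)\ge c_w\cK_{1/2}(\nu,L)$.
\end{proof}

For a normal matrix, the worst-case GMRES residual equals the min-max value of the residual polynomial on the eigenvalues \cite{GG94}. Likewise, the worst-case count $k_{\rm CGN}(\sigma,\eps)$ of CGN, for a matrix with singular values $\sigma_j$, is the least degree of a polynomial with $q(0)=1$ and $\max_j|q(\sigma_j^2)|\le\eps$.

\begin{theorem}\label{th:cgn}
Let $\sigma_1,\dots,\sigma_n>0$, $w>0$ and $\eps\le1/e$ be arbitrary.
\begin{enumerate}
\item There are $\sigma_j'$ with $|\log(\sigma_j'/\sigma_j)|\le w$ such that $k_{\rm CGN}(\sigma',\eps)\ge c_w\cK_1(\nu_w,L)$.
\item There is a real pd matrix $\bA'$ whose singular values are these $\sigma_j'$, each taken twice, such that $k(\bA',\bI,\eps)\ge c_w\cK_1(\nu_w,L)$.
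\item There is an hpd matrix $\bA''$, with eigenvalues within a factor $e^w$ of the $\sigma_j$, such that $k(\bA'',\bI,\eps)\ge c_w\cK_{1/2}(\nu_w,L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 3 is Lemma~\ref{lem:cheb} with $y_j=\sigma_j$. For item 1, apply that lemma with $y_j=\sigma_j^2$ and $2w$, so that $\nu(s)=\nu_w(s/2)$. If $h$ solves $h''=\min\{h,\nu_w\}$, then $h(s/2)$ solves \eqref{eq:ode} with $\beta=\frac12$ and density $\nu/4$. Hence $\cK_{1/2}(\nu,L)\ge\frac12\cK_1(\nu_w,L)$.

For item 2, if $|p(\pm\mathrm i\sigma_j')|\le\eps$ for all $j$, then the even part of $p$ has the same property. So $\deg p\ge2k_{\rm CGN}(\sigma',\eps)$. By continuity, the same holds for the points $e^{\pm\mathrm i\theta}\sigma_j'$ when $\theta<\pi/2$ is close to $\pi/2$. These points are the eigenvalues of a real normal pd matrix.
\end{proof}

So Theorem~\ref{th:upper} is sharp for every distribution at both ends of the range of $\beta$, up to constant factors in the count and in the singular values. Combining the two theorems gives a statement in which $\cK$ no longer appears.

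\begin{corollary}\label{cor:cgn}
For every pd $\bA$, hpd $\bH$ and $\eps\le1/e$, there are numbers $\sigma_j'$ within the absolute factor $e^{w_0}$ of the singular values $\sigma_j$ of $\bH^{1/2}\bA\bH^{1/2}$ such that
\[
k(\bA,\bH,\eps)\le C\,k_{\rm CGN}(\sigma',\eps).
\]
\end{corollary}

\begin{remark}
Positive definiteness cannot be dropped. For the cyclic shift, GMRES needs $n$ iterations, while all the singular values equal $1$ \cite{NRT92}. The perturbation of the $\sigma_j$ cannot be dropped either. For a unitary pd matrix CGN converges in one step, while the GMRES count can be arbitrarily large as $\eps\to0$.
\end{remark}

\subsection{A lower bound for every matrix}

Theorem~\ref{th:cgn} concerns specially chosen matrices. A given matrix may converge faster by accident, for instance because it has few distinct eigenvalues. We now show that such accidents do not survive when the preconditioner is specified only up to spectral equivalence.

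\begin{theorem}\label{th:every}
There is an absolute constant $C$ with the following property. For every pd $\bA$, hpd $\bH$ and $\eps\le1/e$, there is an hpd matrix $\bH'$ with $C^{-1}\bH\preceq\bH'\preceq C\bH$ and
\[
k(\bA,\bH',\eps)\ge C^{-1}\min\big\{\cK_{1/2}(\nu_{w_0},L),\ 1/\eps\big\}.
\]
\end{theorem}

Here $\nu_{w_0}$ is the same function as in Theorem~\ref{th:upper}. By Lemma~\ref{lem:ode}, whenever $\cK_{1/2}\le1/\eps$, the upper bound $\cK_1$ is therefore at most $C\,k(\bA,\bH',\eps)^4$. Some gap between the two bounds is necessary, since Hermitian matrices attain $\cK_{1/2}$ and nearly skew-Hermitian ones attain $\cK_1$.

\begin{proof}
Since $k(\bA,\bH^{1/2}\hat\bH\bH^{1/2},\eps)=k(\bB,\hat\bH,\eps)$, we look for $\hat\bH$ equivalent to $\bI$. We may assume that $L\ge2$, as otherwise the claim follows from $k\ge1$.

\emph{Step 1: one scale.} Let $\bF_r=\bR_r\bX_r$ and $\bG_r=(\bI-\bR_r)\bX_r$, so that $\bB\bF_r=r\bG_r$. We claim that $\bF_r^*\bG_r$ has at least $\nu_1(\log r)$ singular values larger than an absolute constant $c_1\in(0,1)$. Take $r=1$ and $\eta=1/200$, and drop the index. The matrices $\bC_1=(\bI+\bB)(\eta+\bB)^{-1}$ and $\bC_2=(\bI+\bB)(\bI+\eta\bB)^{-1}$ have norm at most $2/\eta$. The differences
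\[
\bX-\bG\bC_1=\eta\,\bR^2\bB(\eta+\bB)^{-1},\qquad\bX-\bF\bC_2=\eta\,(\bI-\bR)^2(\bI+\eta\bB)^{-1}
\]
have norm at most $\eta$. So $\|\bX^*\bX-\bC_2^*\bF^*\bG\bC_1\|\le2\eta<\frac1{49}$, and the claim follows from Lemma~\ref{lem:X}.

Let $d=\lceil\nu_1(\log r)/4\rceil$. For some $\omega\in\{\pm1,\pm\mathrm i\}$, the matrix $\re(\omega\bF_r^*\bG_r)$ has at least $d$ eigenvalues larger than $c_1/2$. Otherwise $\bF_r^*\bG_r$ would be within $c_1$ of a matrix of rank at most $4(d-1)$. Let $\bV$ consist of $d$ corresponding orthonormal eigenvectors.

\emph{Step 2: several scales.} For $r<r'$ we have
\begin{equation}\label{eq:cross}
\|\bR_r^*(\bI-\bR_{r'})\|\le3\sqrt{r/r'} .
\end{equation}
Indeed, let $\bx$ and $\by$ be the images of unit vectors under $\bR_r$ and $\bR_{r'}/r'$. Then $\|\bx\|\le1$, $\|\bB\bx\|\le r$, $\|\by\|\le1/r'$ and $\|\bB\by\|\le1$. Write $\bx^*\bB\by=2\bx^*(\re\bB)\by-(\bB\bx)^*\by$, and apply the Cauchy--Schwarz inequality for $\re\bB$.

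Let $\Delta$ be a large absolute constant. Select an integer $l$ with $\nu_1(l)$ maximal, discard all integers at distance less than $\Delta$ from it, and repeat as long as $\nu_1>0$ at some remaining integer. For each selected $l$, let $d_l$, $\omega_l$, $\bV_l$ be given by Step 1 with $r=e^l$. Form the block rows and the block diagonal matrix
\[
\bU=[\bF_{e^l}\bV_l]_l,\qquad\bY=[\omega_l\bG_{e^l}\bV_l]_l,\qquad\bL=\operatorname{diag}(\bar\omega_le^l\bI_{d_l})_l .
\]
Then $\bB\bU=\bY\bL$. Each of $\bF_r$ and $\bG_r$ equals $\bR_r$ times a contraction, and also $\bI-\bR_r$ times a contraction. By \eqref{eq:cross}, the off-diagonal $(l,l')$ blocks of $\bU^*\bU$, $\bY^*\bY$ and $\bK=\bU^*\bY$ have norm at most $3e^{-|l-l'|/2}$. For $\Delta$ large it follows that $\|\bU\|,\|\bY\|\le2$, and that
\begin{equation}\label{eq:Kclass}
\re\bK\succeq c_2\bI,\qquad\|\bK\|\le4,\qquad\text{with }c_2=c_1/4 .
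\end{equation}

\emph{Step 3: the eigenvalues of $\bK\bL$.} Let $\bK$ be any matrix satisfying \eqref{eq:Kclass}, and let $\bK\bL\bx=z\bx$ with $\|\bx\|=1$. The vector $\by=\bL\bx/z$ satisfies $\bK\by=\bx$, so $\frac14\le\|\by\|\le1/c_2$. Suppose that $\log|z|$ is at distance more than $C_2$ from every selected $l$. Split both vectors into the blocks with $l<\log|z|$ and $l>\log|z|$. Then $\|\by_-\|\le e^{-C_2}$ and $\|\bx_+\|\le e^{-C_2}\|\by\|$, so that
\[
c_2/16\le|\by^*\bK\by|=|\by^*\bx|\le e^{-C_2}(1+c_2^{-2}).
\]
This is impossible for a suitable $C_2$ that depends only on $c_2$. We require $\Delta>2C_2$, and deform $\bK$ linearly to $\bI$ within the class \eqref{eq:Kclass}. This shows that exactly $d_l$ of the eigenvalues $z_j$ of $\bK\bL$ satisfy $\big|\log|z_j|-l\big|\le C_2$.

Let $W=w_0+1+\Delta+C_2$ and $\nu'(t)=\#\{j\,;\ \big|\log|z_j|-t\big|\le W\}$. If $\nu_{w_0}(t)>0$, there is an integer $l'$ within $w_0+1$ of $t$ with $\nu_{w_0}(t)\le C\nu_1(l')$. By construction, some selected $l$ within $\Delta$ of $l'$ has $4d_l\ge\nu_1(l')$. Hence $\nu_{w_0}\le C\nu'$.

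\emph{Step 4: the preconditioner.} Apply Lemma~\ref{lem:cheb} to the numbers $|z_j|$, with $W$ and $L/2$, to obtain points $x_j$. Let $\bK\bL=\bQ\bT\bQ^*$ be a Schur form with diagonal entries $z_j$, and let $\bD=\operatorname{diag}(\sqrt{x_j/|z_j|})$. The matrices $\hat\bU=\bU\bQ\bD$ and $\hat\bY=\bY\bK^{-1}\bQ\bD^{-1}$ have norm at most $C$. They satisfy $\hat\bU^*\hat\bY=\bI$ and $\bB\hat\bU=\hat\bY\bD\bT\bD$. Define
\[
\hat\bH=\hat\bU\hat\bU^*+(\bI-\hat\bY\hat\bU^*)^*(\bI-\hat\bY\hat\bU^*).
\]
Since $\bv=\hat\bY(\hat\bU^*\bv)+(\bI-\hat\bY\hat\bU^*)\bv$ for every $\bv$, we have $C^{-1}\bI\preceq\hat\bH\preceq C\bI$. Also $\hat\bH\hat\bY=\hat\bU$. So the columns of $\hat\bY$ are $\hat\bH$-orthonormal, they span an invariant subspace of $\bB\hat\bH$, and $\bB\hat\bH$ acts there as $\bD\bT\bD$. This triangular matrix has eigenvalues $\lambda_j$ with $|\lambda_j|=x_j$.

\emph{Step 5: the initial residual.} Let $k=k(\bB,\hat\bH,\eps)$. If $k\ge c_W\cK_{1/2}(\nu',L/2)$, the theorem follows from Lemma~\ref{lem:ode} and $\nu_{w_0}\le C\nu'$. Otherwise, the min-max value of degree $k$ on the $x_j$ exceeds $\sqrt\eps$. By the alternation theorem, there are then $k+1$ distinct points among the $x_j$ for which
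\[
\sum_j\prod_{i\ne j}\frac{|\lambda_i|}{|\lambda_i-\lambda_j|}\le\sum_j\prod_{i\ne j}\frac{x_i}{|x_i-x_j|}<\frac1{\sqrt\eps}\cdot
\]
Let $\bv_j$ be corresponding unit left eigenvectors of $\bD\bT\bD$. Ball's complex plank theorem \cite{Ba01} states that for any $k+1$ unit vectors $\bv_j$ there is a unit vector $\bu$ with $|\bv_j^*\bu|\ge(k+1)^{-1/2}$ for all $j$. The $k$-th GMRES polynomial $p$ for the initial residual $\hat\bY\bu$ thus satisfies $|p(\lambda_j)|\le\eps\sqrt{k+1}$. Lagrange interpolation at these $\lambda_j$ gives $1=p(0)<\sqrt{\eps(k+1)}$. Hence $k+1>1/\eps$.
\end{proof}

\begin{remark}
The cap $1/\eps$ enters only through the choice of one initial residual in Step 5. The matrix $\bH'$ may be complex even when $\bA$ is real.
\end{remark}

\section{Outliers and a new deflation space}\label{sec:defl}

We first make Theorem~\ref{th:upper} explicit for one cluster with outliers on both sides. The result has the form of the bounds of Axelsson and Lindskog \cite{AL86} for Hermitian matrices.

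\begin{theorem}\label{th:out}
Let $\bA$ be pd and $\bH$ hpd. Let $0<a\le b$, and let $m$ be the number of singular values $\sigma_j>b$. Then
\[
k(\bA,\bH,\eps)\le C\bigg[m+\Big(\frac ba\Big)^{\beta}\Big(\log\frac1\eps+\sum_{\sigma_j<a}\log\frac a{\sigma_j}\Big)\bigg].
\]
\end{theorem}

\begin{proof}
Let $t_0=\log a-w_0$ and $t_1=\log b+w_0$. To the left of $t_0$, only the $\sigma_j<a$ contribute to $\nu_{w_0}$. Each does so on an interval of length at most $\min\{2w_0,\ell_j\}$ that starts at $t_0-\ell_j$, where $\ell_j=\log(a/\sigma_j)$. Using $h''\le\nu_{w_0}$,
\[
h(t_0)+h'(t_0)\le L+\sum_{\sigma_j<a}\min\{2w_0,\ell_j\}(1+\ell_j)\le L+(2w_0+1)\sum_{\sigma_j<a}\ell_j .
\]
On $[t_0,t_1]$ we have $(h'+\beta h)'\le\beta(h'+\beta h)$. To the right of $t_1$, the slope $h'$ increases by at most $2w_0m$.
\end{proof}

Thus a large singular value costs a bounded number of iterations, however large it is and however non-normal the matrix. This applies to the eigenvalues $\mu_j$ of $\bN\bz=\mu\bM\bz$ that are deflated in \cite{SpSz23}.

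\begin{corollary}\label{cor:ss}
Let $\tau\ge0$, and let $m$ be the number of $\mu_j$ with $|\mu_j|>\tau$. Without any deflation,
\[
k(\bA,\bH,\eps)\le C\Big[m+\big(\kappa(\bH\bM)\sqrt{1+\tau^2}\big)^\beta\log\frac1\eps\Big].
\]
\end{corollary}

\begin{proof}
We have $\bB=\bC^*(\bI+\bM^{-1/2}\bN\bM^{-1/2})\bC$ with $\bC=\bM^{1/2}\bH^{1/2}$. The middle factor has the singular values $\sqrt{1+|\mu_j|^2}$. Apply Theorem~\ref{th:out} with $a=\lambda_{\min}(\bH\bM)$ and $b=\lambda_{\max}(\bH\bM)\sqrt{1+\tau^2}$.
\end{proof}

\begin{remark}
Suppose that $|\mu_j|\le\eta j^{-1/d}$, which is the decay given by Weyl's law for a convection term of strength $\eta$ in dimension $d$. With $\kappa=\kappa(\bH\bM)$, optimizing over $\tau$ gives
\[
k(\bA,\bH,\eps)\le C\big[\kappa L+(\kappa\eta L)^{d/(d+1)}\big].
\]
This is sublinear in $\eta$ for every hpd preconditioner, whereas the undeflated bound of \cite{Sp23,SpSz23} is of order $\kappa(1+\eta^2)L$.
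\end{remark}

In Theorem~\ref{th:out} the expensive outliers are the small singular values. This suggests the following deflation space.

\begin{definition}[Deflation space]\label{def:Z}
For $a>0$, let the $l$ columns of $\bZ$ be linearly independent eigenvectors of the Hermitian problem $\bA^*\bH\bA\bz=\sigma^2\bH^{-1}\bz$ that span the eigenspaces with $\sigma<a$. Set $\bP_D=\bI-\bA\bZ(\bZ^*\bA\bZ)^{-1}\bZ^*$.
\end{definition}

This projection uses the same space on both sides, a choice for which no specific bound is given in \cite{SpSz23}.

\begin{theorem}\label{th:defl}
Let $b\ge a$, and let $m$ be the number of $\sigma_j>b$. Then GMRES, right preconditioned and weighted by $\bH$ and applied to $\bP_D\bA\bx=\bP_D\bb$, reduces the residual by a factor $\eps$ in at most
\[
C\big[l+m+(b/a)^\beta\log(1/\eps)\big]
\]
iterations.
\end{theorem}

\begin{proof}
The columns of $\hat\bZ=\bH^{-1/2}\bZ$ span the right singular vectors of $\bB$ with $\sigma_j<a$. Let $\mathcal V$ be their orthogonal complement. In the variable $\bH^{1/2}\br$, the method is GMRES on $\mathcal V$ for the operator
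\[
\bS\bv=\bB\bu,\qquad\bu=\bv-\hat\bZ(\hat\bZ^*\bB\hat\bZ)^{-1}\hat\bZ^*\bB\bv .
\]
Here $\bB\bu\in\mathcal V$, and $\bv$ is the orthogonal projection of $\bu$ onto $\mathcal V$. Hence $\bv^*\bS\bv=\bu^*\bB\bu$, so $\bS$ is pd and its field of values lies in the same sector. Also, $\|\bS\bv\|=\|\bB\bu\|\ge a\|\bv\|$. Finally, $\bS$ differs from the restriction of $\bB$ by an operator of rank at most $l$, so it has at most $l+m$ singular values above $b$. Apply Theorem~\ref{th:out} to $\bS$.
\end{proof}

\begin{remark}
The dimension $l$ cannot be reduced by more than a factor $2$. For any $\bZ$ with $d$ columns, $\bS^{-1}$ is the compression of $\bB^{-1}$ to a subspace of codimension $d$. So $\bS$ retains at least $l-2d$ singular values below $a$.
\end{remark}

\section{Conclusions}

For pd systems with an hpd preconditioner and weight, we have bounded the GMRES iteration count by an explicit function of the singular values of the preconditioned matrix. The bound is sharp for every distribution, up to constant factors, and every individual matrix obeys a lower bound of the same form for some equivalent preconditioner. Hence a preconditioner for such a system can be judged by a Hermitian eigenvalue problem, with outliers and clusters playing their usual roles. The rate obtained in \cite{SpSz23} by deflating $m$ vectors is reached by full GMRES on its own, at the price of $O(m)$ iterations. That deflation keeps its interest for restarted methods and for many right-hand sides.

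We have not proved a matching lower bound for every distribution at intermediate values of $\beta$. It also remains open whether the cap $1/\eps$ in Theorem~\ref{th:every} can be removed, and how small the constants can be made.

\end{document}
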